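\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title[Generalized Mercer Kernels: Short Proofs]
{Short Proofs for the $p$-norm Reproducing Kernel Banach Spaces of
Generalized Mercer Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
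This article gives short proofs of the main results of Xu and Ye on generalized
Mercer kernels. First we show that such a kernel reproduces its $p$-norm space
for $1\leq p\leq\infty$, by evaluating functionals on the sections of the kernel.
Then we derive the finite dimensional representation of the support vector
machine solutions by changing finitely many coefficients at a time. Finally, the
diagonal argument that gives existence of these solutions also gives their
convergence to a $1$-norm solution as $p\to1$. The last two steps use no dual
space, weak topology, or differentiability of a norm. Two clauses of the original
statements are false as printed. We give counterexamples and prove corrected
versions.
\end{abstract}

\maketitle

\section{Introduction}

The memoir \cite{XY} of Xu and Ye attaches a scale of reproducing kernel Banach
spaces (RKBSs) to an expansion of a kernel and solves learning problems in these
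spaces. Our purpose is to reach its main results with less machinery.

\subsection{Machine Learning with $p$-norms}

A kernel $K(x,y)=\sum_n\phi_n(x)\psi_n(y)$ suggests measuring the function
$f=\sum_na_n\phi_n$ by the $\ell_p$-norm of its coefficients. Call the resulting
space $\B_K^p$. For a classical Mercer expansion, $p=2$ gives the usual Hilbert
space of $K$, while $p=1$ favors sparse expansions. To learn in $\B_K^p$, one
wants $K$ to reproduce function values and regularized risks to have minimizers
described by finitely many parameters.

\subsection{Overview of Earlier Proofs}

Paper \cite{ZXZ} constructs reflexive RKBSs from feature maps. The simplest
treatment of the reproducing properties of $\B_K^p$ that we know is that of Lin,
Zhang, and Zhang \cite[Theorem~2.3 and Example~3.9]{LZZ}, who build two function
spaces and a bilinear form between them. Uniqueness of infinite expansions is an
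explicit hypothesis in \cite{SZH,LZZ,WSZ}. Papers \cite{CSV,SS,BDRV} use a
quotient norm instead, and we borrow this device.

Representer theorems in Banach spaces go back to \cite{MP,ZXZ}. The memoir uses
Chebyshev sets, orthogonality, and G\^ateaux derivatives. Later proofs use
Fenchel--Rockafellar duality \cite{SS}, the Hahn--Banach theorem with duality maps
\cite{U}, or weak* compactness with subdifferentials \cite{Y}. Paper \cite{SS} is
the closest to our setting. For the limit $p\to1$, the memoir needs four lemmas
and the Banach--Alaoglu theorem. Paper \cite{BR} treats a related limit by
$\Gamma$-convergence.

\subsection{Main Results}

We take the main theorem of \cite{XY} to be the reproducing theorem behind its
title, together with the learning theorems for which the spaces are built.
\begin{itemize}
\item[(I)] The kernel $K$ is a two-sided reproducing kernel of $\B_K^p$ for
$1<p\leq\infty$ and a right-sided one for $p=1$
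\cite[Theorems~3.8, 3.10, 3.20, 3.21]{XY}. See Theorems~\ref{t:p} and~\ref{t:1}.
\item[(II)] For $1<p<\infty$, a support vector machine with $N$ data has a
solution in $\B_K^p$, given by an explicit formula in $N$ parameters
\cite[Theorems~5.2, 5.10]{XY}. See Theorem~\ref{t:svm} and
Corollary~\ref{c:tensor}.
\item[(III)] Along a sequence $p\to1$, these solutions converge pointwise to a
solution in $\B_K^1$, and the minimal risks converge
\cite[Theorem~5.9]{XY}. See Theorem~\ref{t:limit}.
\end{itemize}

Two corrections are needed. First, the memoir defines the norm of a function
through its coefficients and asserts that linear independence makes this
legitimate. It does not, and (I) can then fail for every norm
(Example~\ref{e:independence}). We prove (I) whenever the norms of the memoir are
well defined, which includes the kernels of its Chapter~4. We also prove a version
with no independence hypothesis (Proposition~\ref{p:general}). Second, the memoir
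claims that the solution in (II) is always unique. This is false
(Example~\ref{e:unique}). We show that all solutions lie on one ray, and that there
is only one if the loss or the regularization function is strictly convex.
Everything else in (II) and (III) is proved under weaker hypotheses than the
original ones.

No result of \cite{XY} is used. For (I), the known proof \cite{LZZ} is already short
and our saving is modest. The main saving is in (II) and (III), which require only
the inequalities of H\"older and Minkowski, a diagonal subsequence, and the
derivative of $|t|^p$.

\section{Reproducing Kernel Banach Spaces}

In this section we recall the definition from \cite{XY} and reduce it to the
injectivity of one map. Throughout, $\Omega$ and $\Omega'$ are locally compact
Hausdorff spaces with regular Borel measures, and $L_0(\Omega)$ is the space of
measurable real functions on $\Omega$. Functions that agree almost everywhere are
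not identified. We write $\delta_x(f):=f(x)$.

\begin{definition}\label{d:RKBS}
Let $K\in L_0(\Omega\times\Omega')$. A Banach space $\B\subseteq L_0(\Omega)$ is a
\emph{right-sided RKBS} with kernel $K$ if its dual $\B'$ can be identified
isometrically with a normed space $\F\subseteq L_0(\Omega')$ so that
\begin{equation}\label{eq:right}
K(x,\cdot)\in\F,\quad \langle f,K(x,\cdot)\rangle=f(x)
\qquad(x\in\Omega,\ f\in\B).
\end{equation}
It is a \emph{two-sided RKBS} if, under the same identification,
\begin{equation}\label{eq:left}
K(\cdot,y)\in\B,\quad \langle K(\cdot,y),g\rangle=g(y)
\qquad(y\in\Omega',\ g\in\F).
\end{equation}
\end{definition}

Equation \eqref{eq:left} dictates which function must represent a given
functional. We therefore use it as the definition of $\F$.

\begin{lemma}\label{l:hat}
Let $\B\subseteq L_0(\Omega)$ be a Banach space that contains every $K(\cdot,y)$
and on which every $\delta_x$ is continuous. For $G\in\B'$ put
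$\widehat G(y):=G(K(\cdot,y))$. If $G\mapsto\widehat G$ is an injective map into
$L_0(\Omega')$, then $\B$ is a two-sided RKBS with kernel $K$.
\end{lemma}

\begin{proof}
Take $\F:=\{\widehat G:G\in\B'\}$ with $\norm{\widehat G}:=\norm{G}$. Then
\eqref{eq:left} is the definition of $\widehat G$, and \eqref{eq:right} is the
identity $\widehat{\delta_x}=K(x,\cdot)$.
\end{proof}

The underlying idea, to view functionals as functions on a set that indexes a
spanning family, is present in \cite[Theorem~2.4]{LZZ} and
\cite[Section~2.2]{SHSB}.

\section{Generalized Mercer Kernels}

In this section we construct the $p$-norm spaces and prove (I).

\subsection{Constructing the $p$-norm Spaces}

A \emph{generalized Mercer kernel} is a pointwise convergent sum
\[
K(x,y)=\sum_{n\in\N}\phi_n(x)\psi_n(y),\qquad
\phi_n\in L_0(\Omega),\quad \psi_n\in L_0(\Omega').
\]
Its adjoint is $K'(y,x):=K(x,y)$. Write $\phi(x):=(\phi_n(x))_n$ and
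$\psi(y):=(\psi_n(y))_n$. Let $1\leq p\leq\infty$ and $1/p+1/q=1$. Put
$E_p:=\ell_p$ for $p<\infty$ and $E_\infty:=c_0$. We use the classical fact that
the pairing $\sum_na_nb_n$ identifies the dual of $E_p$ isometrically with $\ell_q$.

\begin{assumption}[C-$p$]
$\phi(x)\in E_q$ for all $x\in\Omega$, and $\psi(y)\in E_p$ for all $y\in\Omega'$.
\end{assumption}

For $1<p<\infty$ this is the summability condition of \cite{XY}. For $p=1,\infty$
the memoir imposes the stronger condition $\phi(x),\psi(y)\in\ell_1$. By H\"older's
inequality, the series
\[
Sa:=\sum_na_n\phi_n\quad(a\in E_p),\qquad
S'b:=\sum_nb_n\psi_n\quad(b\in\ell_q)
\]
converge pointwise, and so define measurable functions. Set
\begin{equation}\label{eq:norm}
\B_K^p:=S(E_p),\qquad \norm{f}_{\B_K^p}:=\inf\{\norm{a}_p:a\in E_p,\ Sa=f\}.
\end{equation}
Since $|Sa(x)|\leq\norm{\phi(x)}_q\norm{a}_p$, the null space of $S$ is closed.
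Hence $\B_K^p$ is a Banach space on which every $\delta_x$ is continuous. It
contains $K(\cdot,y)=S\psi(y)$. The space $\B_{K'}^q:=S'(E_q)$ is normed in the
same way.

The memoir sets $\norm{Sa}:=\norm{a}_p$ and $\norm{S'b}:=\norm{b}_q$. These
formulas are well defined exactly when the following holds, and they then agree
with \eqref{eq:norm}.

\begin{assumption}[U-$p$]
$S$ is injective on $E_p$, and $S'$ is injective on $E_q$.
\end{assumption}

\subsection{Reproducing Properties for $1<p\leq\infty$}

\begin{theorem}\label{t:p}
Let $1<p\leq\infty$ and assume (C-$p$) and (U-$p$). Then $\B_K^p$ is isometric to
$E_p$, and it is a two-sided RKBS with kernel $K$ and dual space $\F=\B_{K'}^q$.
\end{theorem}

\begin{proof}
The map $S$ is an isometry of $E_p$ onto $\B_K^p$. So the continuous functionals on
$\B_K^p$ are $G_b(Sa):=\sum_na_nb_n$ with $b\in\ell_q$, and
$\norm{G_b}=\norm{b}_q$. Since $K(\cdot,y)=S\psi(y)$, we have
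$\widehat{G_b}=S'b$. As $S'$ is injective on $\ell_q=E_q$, Lemma~\ref{l:hat}
applies.
\end{proof}

The hypotheses are unchanged when $(K,p)$ is replaced by $(K',q)$. Thus, for
$1\leq p<\infty$, they also make $\B_{K'}^q$ a two-sided RKBS with kernel $K'$ and
dual space $\B_K^p$.

\smallskip
\noindent\emph{Comparisons:}
The proof in \cite{LZZ} constructs two spaces and a bilinear form, checks the
continuity of the form and of the evaluations on each space, and verifies two
reproducing identities. The duality of $E_p$ and $\ell_q$ must then be added to
meet Definition~\ref{d:RKBS}. Here the second space and the pairing come with the
dual, and the one thing to compute is $\widehat{G_b}=S'b$.

\subsection{Reproducing Properties for $p=1$}

\begin{theorem}\label{t:1}
Assume (C-$1$) and (U-$1$). Then $\B_K^1$ is isometric to $\ell_1$, and it is a
right-sided RKBS with kernel $K$ whose dual space $\F$ contains $\B_{K'}^\infty$
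isometrically. If $S'$ is injective on $\ell_\infty$, then $\B_K^1$ is two-sided.
\end{theorem}

\begin{proof}
If $S'$ is injective on $\ell_\infty$, the preceding proof applies, with
$\F=S'(\ell_\infty)$. In general the dual is still $\{G_b:b\in\ell_\infty\}$, and
\[
\delta_x=G_{\phi(x)},\qquad \phi(x)\in c_0,\qquad S'\phi(x)=K(x,\cdot).
\]
So it suffices to find an injective linear map $A:\ell_\infty\to L_0(\Omega')$ that
agrees with $S'$ on $c_0$, and to represent $G_b$ by $Ab$.

The null space $Z\subseteq\ell_\infty$ of $S'$ meets $c_0$ only in $0$. Choose a
linear map $P:\ell_\infty\to\ell_\infty$, not necessarily bounded, that is the
identity on $Z$ and zero on $c_0$. By (U-$1$) the set $\Omega'$ is infinite, so we
may pick distinct points $z_{n,j}\in\Omega'$ for $n,j\in\N$. Let $Wb$ equal
$j(1+\norm{\psi(z_{n,j})}_1)b_n$ at $z_{n,j}$ and zero elsewhere. This function
vanishes off a countable set, so it is measurable. Put $A:=S'+WP$. If $Ab=0$, then
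evaluation at $z_{n,j}$ gives $|(Pb)_n|\leq\norm{b}_\infty/j$ for all $n,j$. Hence
$Pb=0$, so $S'b=0$, and so $b=Pb=0$.
\end{proof}

The map $A$ is needed only because Definition~\ref{d:RKBS} asks the whole dual to
consist of functions on $\Omega'$. The proof in \cite{XY} leaves this requirement
unchecked.

\subsection{The Role of Independence}

The memoir assumes, in place of (U-$p$), only that no nontrivial \emph{finite}
combination of the $\phi_n$, or of the $\psi_n$, vanishes. This is not enough.

\begin{example}\label{e:independence}
Let $\phi_n$ and $\psi_n$ be the restrictions of $\sqrt2\sin(n\pi t)/(n\pi)^2$ to
$\Omega=[0,\frac12]$ and $\Omega'=[\frac12,1]$. Then $\phi(x),\psi(y)\in\ell_1$.
Both families are linearly independent, because a trigonometric polynomial that
vanishes on an interval is zero. For $0\leq t\leq2$ we have the Fourier series
\[
Q(t):=\sum_n\frac{\cos(n\pi t)}{(n\pi)^4}
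=\frac1{90}-\frac{t^2}{12}+\frac{t^3}{12}-\frac{t^4}{48}.
\]
Since $x\leq y$ on $\Omega\times\Omega'$,
\[
K(x,y)=Q(y-x)-Q(y+x)=\tfrac16\,x\,(y^3-3y^2+2y)+\tfrac16\,x^3(y-1).
\]
The sections $K(x,\cdot)$ thus span a space of dimension two. Under
\eqref{eq:right} they separate the elements of $\B$, which forces $\dim\B\leq2$.
But $\B_K^p$ contains every $\phi_n$. So for no $p$ and no norm is $\B_K^p$ a
right-sided RKBS with kernel $K$. The same reasoning applies to $K'$.
\end{example}

Lemma~\ref{l:hat} also shows what remains true without any independence.

\begin{proposition}\label{p:general}
Let $1\leq p\leq\infty$ and assume only (C-$p$). The closed span $\B_0$ of
$\{K(\cdot,y):y\in\Omega'\}$ in $\B_K^p$ is a two-sided RKBS with kernel $K$. If
$S'$ is injective on $\ell_q$, then $\B_0=\B_K^p$.
\end{proposition}

\begin{proof}
If $G\in(\B_K^p)'$, then $G\circ S$ is given by some $b\in\ell_q$, and
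$\widehat G=S'b$ is measurable. By the Hahn--Banach theorem, every element of
$\B_0'$ is the restriction of such a $G$. This restriction vanishes exactly when
$\widehat G=0$, so Lemma~\ref{l:hat} applies to $\B_0$. If $S'$ is injective, then
only $G=0$ vanishes on $\B_0$, and therefore $\B_0=\B_K^p$.
\end{proof}

\section{Positive Definite Kernels}

In this section we check that the first correction costs nothing in the
applications of the memoir.

\begin{proposition}
Let $\Omega'=\Omega$, $\psi_n=\phi_n$, and $\phi(x)\in\ell_1$ for all $x$. Suppose
that one of the following holds.
\begin{itemize}
\item[(a)] $\phi_n=\lambda_n^{1/2}e_n$, where the $e_n$ are orthonormal in
$L_2(\Omega)$, $\lambda_n>0$, and $\sum_n\lambda_n<\infty$.
\item[(b)] $\Omega\subseteq\R^d$ has nonempty interior, $n$ runs over the
multi-indices, and $\phi_n(x)=w_nx^nh(x)$, where $w_n\neq0$ and $h$ has no zero.
\end{itemize}
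Then (U-$p$) holds and $\B_K^p$ is a two-sided RKBS with kernel $K$ for every
$1\leq p\leq\infty$.
\end{proposition}

\begin{proof}
By Theorems~\ref{t:p} and~\ref{t:1}, it suffices to show that a bounded sequence $b$
with $\sum_nb_n\phi_n=0$ pointwise is zero. In case (a) the series also converges
in $L_2(\Omega)$. Its $L_2$-limit equals its pointwise limit almost everywhere, so
$\sum_n\lambda_nb_n^2=0$. In case (b) take an interior point $z$ of $\Omega$ with no
zero coordinate. The power series $\sum_nb_nw_nx^n$ converges absolutely on the box
$\prod_k(-|z_k|,|z_k|)$ and vanishes on a nonempty open subset of it. Hence its
coefficients vanish.
\end{proof}

Case (a) includes continuous positive definite kernels on compact spaces, where
$\sum_n\lambda_n$ is the integral of $K(x,x)$. It also includes the integral-type
min and Gaussian kernels of \cite[Chapter~4]{XY}. Case (b) includes the Gaussian
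and power series kernels of that chapter. For all of them $\B_K^1$ is two-sided,
although the memoir describes it as right-sided only.

\section{Support Vector Machines}

In this section we prove (II) and (III). We use only the functions $\phi_n$ and the
definition \eqref{eq:norm}. No independence of the $\phi_n$ or of the sections
$K(x,\cdot)$ is assumed.

\subsection{Regularized Empirical Risks}

Fix data $(x_k,y_k)\in\Omega\times\R$ for $k=1,\dots,N$. The following assumption
of the memoir is in force throughout the section.

\begin{assumption}[A-ELR]
The loss $L:\Omega\times\R\times\R\to[0,\infty)$ is convex in its last variable,
and $R:[0,\infty)\to[0,\infty)$ is convex and strictly increasing.
\end{assumption}

It follows that $L(x,y,\cdot)$ and $R$ are continuous and that $R(t)\to\infty$ as
$t\to\infty$. For $1\leq p<\infty$, the support vector machine minimizes
\[
\T_p(f):=V(f)+R\bigl(\norm{f}_{\B_K^p}\bigr),\qquad
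V(f):=\frac1N\sum_{k=1}^NL(x_k,y_k,f(x_k)),
\]
over $\B_K^p$. We work with the coefficients instead, and put
\[
\J_p(a):=V(Sa)+R(\norm{a}_p),\qquad \tau_p:=\inf_{a\in\ell_p}\J_p(a).
\]
By \eqref{eq:norm}, $\T_p(f)=\inf\{\J_p(a):Sa=f\}$. Hence $\inf\T_p=\tau_p$, and
$Sa$ minimizes $\T_p$ whenever $a$ minimizes $\J_p$.

The next lemma is the classical direct method, with an exponent that is allowed to
vary. Compare the $\Gamma$-convergence argument of \cite{BR} and the diagonal
argument of \cite[Lemma~19]{WSZ}.

\begin{lemma}\label{l:limit}
Let $1<r<\infty$ and $1/r+1/r'=1$, and suppose that $\phi(x)\in\ell_{r'}$ for all
$x$. Let $1\leq p\leq p_m\leq r$ with $p_m\to p$, and let $a^m\in\ell_{p_m}$ satisfy
$\limsup_m\J_{p_m}(a^m)\leq\tau_p$. Then $\J_p$ has a minimizer $a$ such that, along
a subsequence, $Sa^m\to Sa$ pointwise and $\J_{p_m}(a^m)\to\tau_p$.
\end{lemma}

\begin{proof}
Since $V\geq0$ and $R(t)\to\infty$, the norms $\norm{a^m}_{p_m}$ have a bound $M$.
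Pass to a diagonal subsequence along which $\norm{a^m}_{p_m}\to\rho$ and
$a^m_n\to a_n$ for every $n$. For each $j$,
\[
\sum_{n\leq j}|a_n|^p=\lim_m\sum_{n\leq j}|a_n^m|^{p_m}\leq\rho^p,
\]
so $\norm{a}_p\leq\rho$. Sequence norms decrease as the exponent grows. Thus
$\norm{a^m-a}_r\leq2M$, and
\[
|Sa^m(x)-Sa(x)|\leq\sum_{n\leq j}|a_n^m-a_n|\,|\phi_n(x)|
+2M\Bigl(\sum_{n>j}|\phi_n(x)|^{r'}\Bigr)^{1/r'}.
\]
Letting $m\to\infty$ and then $j\to\infty$ gives $Sa^m(x)\to Sa(x)$. Therefore
\[
\tau_p\leq\J_p(a)\leq V(Sa)+R(\rho)=\lim_m\J_{p_m}(a^m)\leq\tau_p.\qedhere
\]
\end{proof}

\subsection{Support Vector Machines for $1<p<\infty$}

For $\alpha>0$ write $t^{\langle\alpha\rangle}:=|t|^\alpha\operatorname{sign}t$, and
put $v_n:=(\phi_n(x_1),\dots,\phi_n(x_N))\in\R^N$.

\begin{theorem}\label{t:svm}
Let $1<p<\infty$ and suppose that $\phi(x)\in\ell_q$ for all $x$. Then $\T_p$ has a
minimizer. For every minimizer $s$ there is $c\in\R^N$ such that
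\begin{equation}\label{eq:rep}
s=\sum_n(c\cdot v_n)^{\langle q-1\rangle}\phi_n,\qquad
\norm{s}_{\B_K^p}=\Bigl(\sum_n|c\cdot v_n|^q\Bigr)^{1/p}.
\end{equation}
Of any two minimizers, one is a nonnegative multiple of the other. The minimizer is
unique if $R$ is strictly convex or if every $L(x_k,y_k,\cdot)$ is strictly convex.
\end{theorem}

\begin{proof}
\emph{Existence.} Apply Lemma~\ref{l:limit}, with $p_m=r=p$, to a minimizing
sequence of $\J_p$. Moreover, if $s$ is any minimizer of $\T_p$, we may choose this
sequence with $Sa^m=s$ for all $m$. Then $s=Sa$ for a minimizer $a$ of $\J_p$, and
$\T_p(s)=\J_p(a)$ gives $\norm{s}_{\B_K^p}=\norm{a}_p$.

\emph{Representation.} Let $h$ be a finitely supported sequence with
$\sum_nh_nv_n=0$. Adding $th$ to $a$ does not change the values of $Sa$ at the data
points. As $R$ is strictly increasing, $\norm{a+th}_p^p$ is smallest at $t=0$. Only
finitely many terms of this sum depend on $t$, and differentiation gives
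\[
\sum_nh_na_n^{\langle p-1\rangle}=0.
\]
So the numbers $a_n^{\langle p-1\rangle}$ satisfy every linear relation that the
vectors $v_n$ satisfy. Hence $v_n\mapsto a_n^{\langle p-1\rangle}$ extends to a
linear form on $\R^N$; that is, $a_n^{\langle p-1\rangle}=c\cdot v_n$ for some
$c\in\R^N$ and all $n$. Since $(p-1)(q-1)=1$, we get
$a_n=(c\cdot v_n)^{\langle q-1\rangle}$ and $|a_n|^p=|c\cdot v_n|^q$. This is
\eqref{eq:rep}.

\emph{Uniqueness.} By the first step it suffices to compare two minimizers $a,b$ of
$\J_p$. We have
\begin{gather*}
V\Bigl(\frac{Sa+Sb}2\Bigr)\leq\frac{V(Sa)+V(Sb)}2,\\
R\Bigl(\frac{\norm{a+b}_p}2\Bigr)\leq R\Bigl(\frac{\norm{a}_p+\norm{b}_p}2\Bigr)
\leq\frac{R(\norm{a}_p)+R(\norm{b}_p)}2.
\end{gather*}
Since $\J_p((a+b)/2)\geq\tau_p$, all three inequalities are equalities. The second
gives equality in Minkowski's inequality, so one of $a,b$ is a nonnegative multiple
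of the other. If $R$ is strictly convex, the third gives $\norm{a}_p=\norm{b}_p$. If
the losses are strictly convex, the first gives $Sa(x_k)=Sb(x_k)$ for all $k$, so
$V(Sa)=V(Sb)$ and again $\norm{a}_p=\norm{b}_p$. In both cases $a=b$.
\end{proof}

Assumption (A-ELR) alone does not give uniqueness, even for $p=2$.

\begin{example}\label{e:unique}
Take any kernel as above and a single datum $(x_1,1)$ with
$\kappa:=\norm{\phi(x_1)}_q>0$. Use the hinge loss $L(x,y,t)=\max\{0,1-yt\}$ and
$R(t)=\kappa t$. Then
\[
\T_p(f)\geq1-f(x_1)+\kappa\norm{f}_{\B_K^p}\geq1\qquad(f\in\B_K^p).
\]
The sequence $a_n:=\kappa^{-q}\phi_n(x_1)^{\langle q-1\rangle}$ has $Sa(x_1)=1$ and
$\norm{a}_p=1/\kappa$. Hence $\J_p(\lambda a)=1$ for $0\leq\lambda\leq1$, and all the
functions $\lambda Sa$ are minimizers. The proof in \cite{XY} uses
$\norm{f+g}<\norm{f}+\norm{g}$ for $f\neq g$, which fails along a ray.
\end{example}

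For even $q$ we recover the tensor kernel formulas of \cite{XY,SS}.

\begin{corollary}\label{c:tensor}
In Theorem~\ref{t:svm}, let $q$ be an even integer and put
$K_q(z_1,\dots,z_q):=\sum_n\phi_n(z_1)\cdots\phi_n(z_q)$. Then, with all indices
$k_i$ running from $1$ to $N$,
\begin{align*}
s(x)&=\sum_{k_2,\dots,k_q}c_{k_2}\cdots c_{k_q}\,K_q(x,x_{k_2},\dots,x_{k_q}),\\
\norm{s}_{\B_K^p}^p&=\sum_{k_1,\dots,k_q}c_{k_1}\cdots c_{k_q}\,
K_q(x_{k_1},\dots,x_{k_q}).
\end{align*}
\end{corollary}

\begin{proof}
The series for $K_q$ converges absolutely by H\"older's inequality with $q$ factors.
Expand the powers $(c\cdot v_n)^{q-1}$ and $(c\cdot v_n)^q$ in \eqref{eq:rep}.
\end{proof}

\noindent\emph{Comparisons:}
The representation step is Lagrange's multiplier rule in its most elementary form.
The proofs in \cite{XY,SS,U} first characterize the solution through a functional in
the dual space and then invert the duality map. Finitely supported perturbations
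give each coefficient directly. We need not differentiate an infinite series, and
the only functional that we extend lives on a subspace of $\R^N$.

\begin{remark}
The abstract representer theorem \cite[Theorem~2.23]{XY} was not needed. It follows
from the standard abstract form of the same three steps. Let $\B$ be a reflexive,
strictly convex, and smooth right-sided RKBS, and minimize $V(f)+R(\norm{f})$. A
minimizing sequence is bounded, so a subsequence has a weak limit $s$. This limit is
a minimizer, because $V$ is weakly continuous and the norm is weakly lower
semicontinuous. Let $\iota(s)$ be the G\^ateaux derivative of the norm at $s$, with
$\iota(0):=0$. If $h$ vanishes at the data points, then $\norm{s+th}$ is smallest at
$t=0$, so $\langle h,\iota(s)\rangle=0$. Hence $\iota(s)=\sum_k\beta_kK(x_k,\cdot)$
for some $\beta\in\R^N$, and
$\norm{s}=\langle s,\iota(s)\rangle=\sum_k\beta_ks(x_k)$. Our uniqueness step uses
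only the strict convexity of the norm, so it carries over with the same correction.
\end{remark}

\subsection{Support Vector Machines for $p=1$}

The memoir proves the next theorem under the condition $\phi(x)\in\ell_1$. Square
summability suffices.

\begin{theorem}\label{t:limit}
Suppose that $\phi(x)\in\ell_2$ for all $x$. Let $1<p_m\leq2$ with $p_m\to1$, and let
$s_{p_m}$ be any minimizer of $\T_{p_m}$. Then $\T_1$ has a minimizer
$s_1\in\B_K^1$ such that, along a subsequence,
\[
s_{p_m}(x)\to s_1(x)\ \text{ for all }x\in\Omega,\qquad
\T_{p_m}(s_{p_m})\to\T_1(s_1).
\]
\end{theorem}

\begin{proof}
By the existence step of Theorem~\ref{t:svm}, $s_{p_m}=Sa^m$ for some
$a^m\in\ell_{p_m}$ with $\J_{p_m}(a^m)=\T_{p_m}(s_{p_m})=\tau_{p_m}$. Since
$\norm{a}_{p_m}\leq\norm{a}_1$ for every $a\in\ell_1$, we have
$\tau_{p_m}\leq\tau_1$. Apply Lemma~\ref{l:limit} with $p=1$ and $r=2$, and put
$s_1:=Sa$.
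\end{proof}

\noindent\emph{Comparisons:}
The memoir seeks a weak* limit inside $\B_K^1$. It must therefore show that the
solutions $s_p$ belong to $\B_K^1$ and that their $1$-norms stay bounded
\cite[Lemmas~5.5--5.8]{XY}. We need neither fact, because the $1$-norm of the limit is
controlled through its finite partial sums.

\section{Concluding Remarks}

Three observations carry the proofs. Evaluating functionals on kernel sections turns
$\delta_x$ into $K(x,\cdot)$, which gives the reproducing properties. The signed
$(p-1)$th powers of the optimal coefficients obey the linear relations among the
vectors $v_n\in\R^N$, which gives the finite dimensional representation. One
coordinatewise limit gives both existence and the passage to $p=1$. The last two
observations do not use the first, so the learning theorems hold even for expansions,
such as that of Example~\ref{e:independence}, whose kernel does not reproduce
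$\B_K^p$.

\begin{thebibliography}{BDRV23}

\bibitem[BDRV23]{BDRV} F.~Bartolucci, E.~De Vito, L.~Rosasco, and S.~Vigogna,
\emph{Understanding neural networks with reproducing kernel Banach spaces},
Appl. Comput. Harmon. Anal. \textbf{62} (2023), 194--236.

\bibitem[BR21]{BR} T.~A. Bubba and L.~Ratti,
\emph{Shearlet-based regularization in statistical inverse learning with an
application to X-ray tomography}, arXiv:2112.12443.

\bibitem[CSV14]{CSV} P.~L. Combettes, S.~Salzo, and S.~Villa,
\emph{Regularized learning schemes in feature Banach spaces}, arXiv:1410.6847.

\bibitem[LZZ19]{LZZ} R.~Lin, H.~Zhang, and J.~Zhang,
\emph{On reproducing kernel Banach spaces: generic definitions and unified framework
of constructions}, arXiv:1901.01002.

\bibitem[MP04]{MP} C.~A. Micchelli and M.~Pontil,
\emph{A function representation for learning in Banach spaces},
Learning Theory (COLT 2004), Springer, 2004, 255--269.

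\bibitem[SS16]{SS} S.~Salzo and J.~A.~K. Suykens,
\emph{Generalized support vector regression: duality and tensor-kernel
representation}, arXiv:1603.05876.

\bibitem[SZH13]{SZH} G.~Song, H.~Zhang, and F.~J. Hickernell,
\emph{Reproducing kernel Banach spaces with the $\ell^1$ norm},
Appl. Comput. Harmon. Anal. \textbf{34} (2013), 96--116.

\bibitem[SHSB25]{SHSB} L.~Spek, T.~J. Heeringa, F.~Schwenninger, and C.~Brune,
\emph{Duality for neural networks through reproducing kernel Banach spaces},
Appl. Comput. Harmon. Anal. \textbf{78} (2025), 101765; arXiv:2211.05020.

\bibitem[Uns21]{U} M.~Unser,
\emph{A unifying representer theorem for inverse problems and machine learning},
Found. Comput. Math. \textbf{21} (2021), 941--960; arXiv:1903.00687.

\bibitem[WSZ26]{WSZ} T.~Wang, G.~Song, and H.~Zhang,
\emph{Reproducing kernel (quasi-)Banach spaces with the $\ell^p$ coefficient norms},
arXiv:2611.08032.

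\bibitem[XY19]{XY} Y.~Xu and Q.~Ye,
\emph{Generalized Mercer kernels and reproducing kernel Banach spaces},
Mem. Amer. Math. Soc. \textbf{258} (2019), no.~1243; arXiv:1412.8663.

\bibitem[Ye21]{Y} Q.~Ye,
\emph{Analysis of regularized learning in Banach spaces for linear-functional data},
arXiv:2109.03159.

\bibitem[ZXZ09]{ZXZ} H.~Zhang, Y.~Xu, and J.~Zhang,
\emph{Reproducing kernel Banach spaces for machine learning},
J. Mach. Learn. Res. \textbf{10} (2009), 2741--2775.

\end{thebibliography}

\end{document}
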